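# Unirulings of the moduli space of curves in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the complex numbers, the moduli space $M_g$ is not uniruled for large $g$. In characteristic $p$ this is not known, because pluricanonical forms give no control over inseparable maps. We show that for $p>2g+1$ the differential of any uniruling of $M_g$ has rank $o(g)$. Hence its inseparable degree is at least $p^{(3-o(1))g}$. Its separable degree also tends to infinity with $g$. These bounds do not exclude all unirulings. We do obtain complete answers to two related questions, for large $g$ and in the same characteristics. The slope of an arbitrary fibration with general fibre tends to $12$, and a general curve never moves in a net on a non-ruled surface.

## 1. Introduction

In 1915 Severi conjectured that $M_g$ is unirational for every $g$. Over $\mathbb C$ this was disproved by Harris, Mumford and Eisenbud, who showed that $M_g$ is of general type for $g\ge24$ (cf. [HM], [EH]). In characteristic $p$, however, a variety of general type may be unirational. Sawin [Sa] used modular forms to show that $\overline M_{1,n}$ is usually not uniruled in characteristic $p$. He raised Severi's question in that setting, and remarked on the lack of methods for large $g$.

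By a *uniruling* of $M_g$ we mean a dominant, generically finite rational map $\varphi:Y\times\mathbb P^1\dashrightarrow M_g$. If $M_g$ is unirational, then it has a uniruling. Our main result bounds both parts of the degree of such a map, uniformly in $p$.

**Main Theorem.** *For every $\varepsilon>0$ there exists $g_0$ with the following property. Let $g\ge g_0$, let $k$ be an algebraically closed field of characteristic $p>2g+1$, and let $\varphi$ be a uniruling of $M_g$ over $k$. Then:*

1. *the generic rank of $d\varphi$ is at most $\varepsilon g$, so the inseparable degree of $\varphi$ is at least $p^{3g-3-\varepsilon g}$;*
2. *the separable degree of $\varphi$ is at least $1/\varepsilon$.*

For comparison, the Frobenius morphism of $M_g$ has degree $p^{3g-3}$.

The proof has two steps. First we show that a family of general curves has few degenerations compared with its height (Theorem 6.1). In particular, every non-isotrivial relatively minimal fibration $f$ with general fibre has slope $K_f^2/\chi_f\ge 12-o(1)$. For semistable fibrations this follows from the recent theorem of Bakker and Grushevsky [BG] on the slope of $\overline M_g$. Rational curves on the coarse space need not give semistable families, and base change destroys their rationality. We therefore construct divisors that vanish to high weighted order along all loci of stable curves with automorphisms. As in [BG], we rely on Mirzakhani's estimates for Weil–Petersson volumes.

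In the second step we apply Bogomolov instability to Kodaira–Spencer extensions, following ideas of Szpiro [Sz], Reider [Re] and Shepherd-Barron [SB]. For complex curves through a general point of $\overline M_g$, see also [Cov].

Main Theorem falls short of answering Sawin's question. It leaves open unirulings of large separable degree whose differential has very small rank. It also says nothing for $p\le2g+1$, where wild automorphisms occur.

### Outline of the paper

Section 2 fixes notation and states the results that we quote. Section 3 concerns Kodaira–Spencer classes, and Section 4 constructs the divisors mentioned above. In Section 5 we deduce Main Theorem from the bound on degenerations, which is proved in Section 6. The last section treats linear systems on non-ruled surfaces.

## 2. Notation and preliminaries

Throughout, $g\ge3$ and $k$ is algebraically closed of characteristic $0$ or $p>2g+1$. We use the following notation:

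- $\overline{\mathcal M}_{g,n}$ is the stack of stable curves, with the usual classes $\lambda,\delta,\psi_i$;
- $\kappa:=12\lambda-\delta+\sum\psi_i$, which is ample, while each $\psi_i$ is nef (cf. [Mu], [Ke]);
- $\operatorname{vol}(P):=P^s/s!$ for a nef class $P$ on a space of dimension $s$, and $I_{g,n}:=\operatorname{vol}(\kappa)$ on $\overline{\mathcal M}_{g,n}$;
- $\operatorname{ht}(C)\in\mathbb Q$, for a smooth genus $g$ curve $C$ over the function field of a projective curve $B$, is the degree of the pullback of $\kappa$ under $B\to\overline M_g$.

A *fibration* $f:S\to B$ is a relatively minimal map from a smooth projective surface to a curve over an algebraically closed field, with smooth generic fibre of genus $g$. We put
$$K_f:=K_S-f^*K_B,\qquad \chi_f:=\chi(\mathcal O_S)-(1-g)\chi(\mathcal O_B),\qquad e_f:=12\chi_f-K_f^2.$$
By Noether's formula, $e_f=c_2(\Omega_S\otimes f^*T_B)$.

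**Lemma 2.1.**

1. *Automorphism groups of stable curves of genus $g$ have order invertible in $k$. The same holds for the group of automorphisms of a normalized component that preserve its set of special points.*
2. *Let $R\supset k$ be a discrete valuation ring with uniformizer $\pi$. A smooth genus $g$ curve over $\operatorname{Frac}R$ has a stable model over $R[\pi^{1/n}]$ for some $n$ invertible in $k$, with $\mu_n$ acting faithfully on the closed fibre.*
3. *For a fibration with generic fibre $C$, the class $K_f$ is nef and $K_f^2\ge\operatorname{ht}(C)$.*

*Proof.* (1) There are at most $2g-2$ components, each with at most $2g$ special points. An automorphism of order $p$ fixes each of them. It acts trivially on components of genus $\le1$, and on the others by the classical bound $p\le 2g+1$ for automorphisms of prime order.

(2) By (1), this is the valuative criterion for proper tame stacks [BV].

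(3) After a base change, choose a smooth surface dominating both $S$ and the semistable model. Let $\Theta$ be the pullback of $K_f$ minus the pullback of the semistable relative canonical class. Then $\Theta$ is vertical. Its pushforward to the normalized base change of $S$ is effective, since the conductor is effective. The negativity lemma gives $\Theta\ge0$. The semistable class is nef and $K_f$ is nonnegative on fibre components, so both claims follow. ∎

**Proposition 2.2** (Mirzakhani, Zograf). *There are constants $\beta,c_0>0$ such that, with $\chi:=2h-2+n>0$ and $u_i\ge0$,*
$$I_{h,n}\le c_0^{n+1}\beta^{\chi}(\chi-1)!,\qquad I_{g,0}\ge\frac{\beta^{2g-2}(2g-3)!}{c_0\sqrt g},\tag{2.1}$$
$$\operatorname{vol}\Big(\kappa+\sum u_i\psi_i\Big)\le I_{h,n}\exp\Big(\pi\sum\sqrt{u_i}\Big).\tag{2.2}$$

*Proof.* The Weil–Petersson volume is $V_{h,n}=(2\pi^2)^{3h-3+n}I_{h,n}$. By [Mi, Lemma 3.2],
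$$V_{h,n}(2L)\le \exp\Big(\sum L_i\Big)V_{h,n},\qquad V_{h-1,n+4}\le V_{h,n+2}.$$
The first inequality is (2.2), and the second reduces (2.1) to $n\le3$. For fixed $n$, the volume $V_{h,n}$ is asymptotic to a positive multiple of $(\chi-1)!(4\pi^2)^{\chi}/\sqrt h$ by [MZ, Theorem 1.2]. ∎

We also quote three theorems.

**Theorem 2.3** ([BG]). *For every rational $\tau>0$ and all large $g$, the class $\kappa-\tau\delta$ is $\mathbb Q$-effective on $\overline{\mathcal M}_g$.*

This is proved over $\mathbb C$. It holds over every field with the same bound on $g$: a nonzero section can be chosen over $\mathbb Q$ and scaled to have nonzero reduction.

**Theorem 2.4** ([SB, Theorem 1]). *Let $E$ be a rank two bundle on a smooth projective surface in characteristic $p$, with $c_1^2>4c_2$. Then some Frobenius pullback $F^{n*}E$ has a saturated invertible subsheaf $A$ such that $\Lambda:=2A-p^nc_1$ lies in the positive cone.*

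Computing $c_2(F^{n*}E)$ from such an $A$ gives $\Lambda^2\ge p^{2n}(c_1^2-4c_2)$.

**Theorem 2.5** ([Sc]). *The Picard group of the generic curve over $k(M_g)$ is generated by the canonical class.*

## 3. Kodaira–Spencer classes

In this section $\operatorname{char}k=p$. A class $\xi\in H^1(C,T_C)$ is *supported on* an effective divisor $D$ if it maps to zero in $H^1(C,T_C(D))$. Over an algebraically closed field, the classes supported on divisors of degree at most $r$ form a constructible set of dimension at most $2r$.

**Proposition 3.1.** *Let $f:S\to B$ be a fibration with $K_f^2>0$ and generic fibre $C$, and let $M$ be a line bundle of degree $m$ on $B$. Let $E$ be a rank two bundle with determinant $K_f-f^*M$. Suppose that a map $f^*M^{-1}\to E$ makes $E|_C$ an extension of $\omega_C$ by $\mathcal O_C$, with class $\xi\ne0$. Put $z:=c_2(E\otimes f^*M)$ and assume*
$$\Delta:=K_f^2+4(g-1)m-4z\ge K_f^2/4.$$
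*Then $\xi$ is supported on a divisor of degree $r\ge1$ such that*
$$\frac{r^2}{(g-1)^2}K_f^2+4mr\le4z.\tag{3.1}$$

*Proof.* We have $\Delta=c_1(E)^2-4c_2(E)$. Take $A$ and $\Lambda$ as in Theorem 2.4, with $n$ minimal. By the Hodge index theorem, $\Lambda$ has positive degree on $C$.

Suppose $n\ge1$. By minimality and Cartier descent, the canonical connection does not preserve $A$. This gives a nonzero map $\mathcal O(\Lambda)\to\Omega_S$. Its composite with $\Omega_S\to\mathcal O(K_f)$ is nonzero, because $\deg\Lambda|_C>0$. Thus $0\le\Lambda K_f\le K_f^2$, and the index theorem gives $\Lambda^2\le K_f^2$. This contradicts $\Lambda^2\ge p^2\Delta$.

Hence $n=0$. Since $\deg A|_C>0$, the map $A\to\mathcal O(K_f)$ is nonzero. So $A=K_f-D$ with $D\ge0$, and $\xi$ is supported on $D|_C$. Let $r:=\deg D|_C$ and $x:=1-r/(g-1)$. Then $x>0$, and $\Lambda-xK_f$ has degree zero on $C$, so its square is nonpositive. As $\Lambda=K_f+f^*M-2D$, we get
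$$\Delta\le\Lambda^2\le2x\Lambda K_f-x^2K_f^2\le(2x-x^2)K_f^2+4(g-1)mx.$$
This is (3.1). ∎

**Lemma 3.2.** *Let $f:S\to B$ be a semistable fibration with $K_f^2>0$. Every subsheaf $\mathcal S$ of rank $\rho$ of $\mathcal T:=R^1f_*\omega_f^{-1}$ satisfies*
$$\deg\mathcal S\le-\frac{\rho^2K_f^2}{32(g-1)^2}.$$

*Proof.* A nonzero map from a line bundle $M$ to $\mathcal T$ defines an extension of $\omega_f$ by $f^*M^{-1}$, with $z=0$. Proposition 3.1 excludes $\deg M\ge0$. Thus $\mathcal T$ has no sections, and all its subsheaves have slope less than the genus $\gamma$ of $B$.

Let $a:=\lfloor\rho K_f^2/(16(g-1)^2)\rfloor$ and choose $M$ of degree $-a$. Let $\mathcal S'\subset\mathcal S$ be the part of the Harder–Narasimhan filtration with slopes greater than $2\gamma-1-a$. Then $\mathcal S'\otimes M^{-1}$ is globally generated. Since $\rho\le3g-3$, Proposition 3.1 applies to each of its nonzero sections and gives $r\le\rho/4$.

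The ground field is infinite, so these sections are Zariski dense in the geometric generic fibre of $\mathcal S'$. Therefore $\operatorname{rank}\mathcal S'\le\rho/2$, and
$$\deg\mathcal S\le2\rho\gamma-\rho a/2.$$
Apply this after base change by the $n$-th Frobenius of $B$. That multiplies $\deg\mathcal S$ and $K_f^2$ by $p^n$ and preserves $\gamma$. Letting $n\to\infty$ gives the claim. ∎

## 4. Stable curves with an automorphism

A *sector* is a connected component $Z$ of the stack of pairs $(C,\sigma)$, where $C$ is stable of genus $g$ and $\sigma\ne1$ is an automorphism. Identify the roots of unity of $k$ with a subgroup of $\mathbb Q/\mathbb Z$. Each eigenvector of $\sigma$ then has a *weight* in $[0,1)$.

By Lemma 2.1, the deformation space of $C$ has coordinates that are eigenvectors. The sector is smooth, and is cut out by the coordinates $x_1,\dots,x_c$ of nonzero weights $\theta_1,\dots,\theta_c$. A function has *order at least $a$ along $Z$* if each monomial $\prod x_i^{k_i}$ occurring in it satisfies $\sum\theta_ik_i\ge a$. An eigenfunction of weight $\theta$ has order at least $\theta$, so this notion does not depend on the coordinates.

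Let $(C,\sigma)$ be the geometric generic point of $Z$. We define $w=w(Z)\ge1$ as the degree of $\omega_C$ on the union of the components that $\sigma$ does not fix pointwise.

**Theorem 4.1.** *For every $\tau>0$ and all $g\ge g_0(\tau)$, there are $N>0$ and a nonzero $\Phi\in H^0(\overline{\mathcal M}_g,N\kappa)$ of order at least $\tau w(Z)N$ along every sector $Z$.*

In this section $X\lesssim X'$ means $X\le c_1^wX'$ for a constant $c_1$ depending only on $\tau$. Call an orbit $v$ of components of $C$ a *vertex*, and let $C_v$ be the normalization of one of its members. We write:

- $r_v$ for the size of the orbit, $n_v$ for the order of $\sigma^{r_v}$ on $C_v$, and $q_v:=r_vn_v$;
- $\chi_v:=\deg\omega_C|_{C_v}$ and $w_v:=r_v\chi_v$;
- $h_v$ for the genus of $C_v/\langle\sigma^{r_v}\rangle$;
- $a_v$ for the number of images of special points in this quotient, called *flags*, and $b_v$ for the number of other branch points;
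- $n_f$ for the ramification index over a flag $f$.

A vertex is *moving* if $q_v>1$ and *fixed* otherwise, so $w$ is the sum of $w_v$ over moving vertices. By Riemann–Hurwitz,
$$w_v/q_v\ge2h_v-2+a_v+b_v/2,\qquad w_v/q_v\ge1/42,$$
and hence
$$2h_v+a_v+b_v\le170\,w_v/q_v.\tag{4.1}$$
Every node of $C$ lies on a moving component, since otherwise it could be smoothed within $Z$. So there are at most $3w$ nodes, $4w$ components and $6w$ flags. Moreover $\sum_fn_f\le173w$.

The cotangent space of the deformation space has a filtration whose pieces are of two kinds. The *vertex directions* form the spaces $H^0(C_v,\omega_{C_v}^2(\text{special points}))$ and their translates. The *node directions* are the tensor products of the two cotangent lines at each node.

**Lemma 4.2.**

1. *The weights of the vertex directions at $v$ are multiples of $1/q_v$. Each weight, including $0$, has multiplicity at most $44w_v/q_v$.*
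2. *For an orbit of nodes joining a flag $f$ at $v$ to a flag $f'$, possibly equal to $f$, the nonzero weights are at least $1/(q_vn_{f'})$.*
3. $\prod\theta_i^{-1}\lesssim1$.

*Proof.* (1) An eigenspace of $\sigma^{r_v}$ is the space of sections of a line bundle of degree at most $2\chi_v/n_v$ on the quotient curve. So its dimension is at most $2w_v/q_v+1\le44w_v/q_v$.

(2) The orbit has size $r\le q_v/n_f$, and $\sigma^r$ acts on each of its lines with order dividing $n_fn_{f'}$. The weights are therefore $(\theta+i)/r$ for $0\le i<r$, where $\theta=0$ or $\theta\ge1/(n_fn_{f'})$.

(3) We use $q!/q^q\ge \exp(-q)$. The product of the nonzero weights is at least $\exp(-44w_v)$ for a moving vertex, and at least $\exp(-2r)/(n_fn_{f'})$ for an orbit of nodes. ∎

A *labelling* of $(C,\sigma)$ orders the $\nu$ moving vertices, the $j$ fixed vertices, and the $a_v+b_v$ marked points of each quotient. Choose also a point over each flag. Then $C_v$ defines an irreducible component $H_v$ of a space of admissible cyclic covers, finite over $\overline{\mathcal M}_{h_v,a_v+b_v}$ of some degree $\deg H_v$. Gluing gives a generically finite dominant map $H:=\prod H_v\to Z$, which we call a *chart*. All degrees refer to coarse spaces.

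Let $\operatorname{loss}(Z)$ be the upper limit, over sufficiently divisible $N$, of $N^{3-3g}$ times the codimension in $H^0(N\kappa)$ of the sections of order at least $\tau wN$ along $Z$.

**Lemma 4.3.** *For every chart,*
$$\deg(H/Z)\operatorname{loss}(Z)\lesssim\prod_v\deg H_v\cdot I_{h_v,a_v+b_v}.$$

*Proof.* Put $s:=\dim Z$ and $s_v:=\dim H_v$. Let $\kappa_v$ and $\psi_f$ be the classes on $H_v$ given by the pointed curve $C_v$. Let $\mathcal N_\theta$ be the part of weight $\theta$ of the conormal bundle of $Z$. Taking leading terms bounds the codimension by the sum of
$$h^0\Big(Z,\ \mathcal O(N\kappa)\otimes\bigotimes_\theta\operatorname{Sym}^{k_\theta}\mathcal N_\theta\Big)\quad\text{over}\quad\sum\theta k_\theta<\tau wN.$$

We first replace the bundles $\mathcal N_\theta$ by nef line bundles $\ell_1,\dots,\ell_c$. For a node direction take $\ell_i:=\psi_f+\psi_{f'}$. The vertex directions of a given weight embed, by evaluation at as many general points $y_i\in C_v$ as their rank, into $\bigoplus\ell_i$ with $\ell_i:=2y_i^*\omega_C$.

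We choose these points successively on general multisections with class proportional to $\omega_C+\kappa_v/\chi_v$, which is ample on the universal pointed curve. If $s_v>0$, the multisections are irreducible by Bertini's theorem. They become sections over a projective variety $Z'$ that is generically finite over $H$. The pushforward of such an $\ell_i$ to $H$ is $\deg(Z'/H)\cdot4\kappa_v/\chi_v$. This also holds if $s_v=0$, when both classes vanish.

Choose an ample bundle $A$ on $Z'$ with $\deg(Z'/Z)$ sections that are independent over $k(Z)$. For every vector bundle $\mathcal F$ on $Z$, multiplication by these sections gives
$$\deg(Z'/Z)\,h^0(Z,\mathcal F)\le h^0(Z',\mathcal F\otimes A).$$
The number of tuples $(k_i)$ with $\sum\theta_ik_i<\tau wN$ is asymptotic to $N^c(\tau w)^c/(c!\prod\theta_i)$. This is $\lesssim N^c$ by Lemma 4.2. By Fujita vanishing and Riemann–Roch, it therefore suffices to bound
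$$\operatorname{vol}_{Z'}\Big(\kappa+\sum u_i\ell_i\Big)\Big/\deg(Z'/H)\qquad\text{for }u_i\ge0,\ \sum\theta_iu_i\le\tau w.$$

Write this class as $P+Q$, where $Q$ collects the vertex directions. Then $P=\sum P_v$, with $P_v=r_v\kappa_v+\sum_{f\text{ at }v}u_f\psi_f$ pulled back from $H_v$. We have
$$P_vP^{s-1}=\frac{s_v}{s}P^s,\qquad s_v\le\frac{44w_v}{q_v}.$$
Also $u_i\le q_v\theta_iu_i$ for a vertex direction at $v$. Together these give $QP^{s-1}\le176\tau wP^s/s$. The Khovanskii–Teissier inequality now yields
$$(P+Q)^s\le P^s\big(1+QP^{s-1}/P^s\big)^s\lesssim P^s.$$
For $s=0$ this step is not needed.

Finally, $\operatorname{vol}_H(P)=\prod\operatorname{vol}(P_v)$. Let $\kappa'$ and $\psi'_f$ be the classes of the marked quotient curve. Marking the remaining ramification points changes $\kappa_v$ and $\psi_f$ into $n_v\kappa'$ and $\psi'_f/n_f$, and adds pseudoeffective classes to both. So (2.2) gives
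$$\operatorname{vol}(P_v)\le2\deg H_v\cdot q_v^{s_v}\,I_{h_v,a_v+b_v}\exp\Big(\pi\sum_{f\text{ at }v}\sqrt{u_f/q_v}\Big).$$
Here $\prod q_v^{s_v}\lesssim1$. Lemma 4.2(2) gives $\sum_fu_f/(q_vn_{f'})\le2\tau w$. By Cauchy–Schwarz, $\sum_f\sqrt{u_f/q_v}\le\sqrt{346\tau}\,w$, which finishes the proof. ∎

**Lemma 4.4.** *Fix $w$ and put $w':=2g-2-w$. With the convention $(-1)!:=1$,*
$$\sum_{w(Z)=w}\operatorname{loss}(Z)\lesssim\beta^{2g-2}(w'-1)!\,w^{3w/4}.$$

*Proof.* An automorphism of $C$ is determined by the image of one component and by successive isomorphisms of components along a spanning tree. There are at most $42\chi_v$ choices at a moving component. There are at most $6$ at a fixed one, which is a general pointed curve. Thus $|\operatorname{Aut}C|\lesssim1$, and counting labellings gives
$$\nu!\,j!\prod(a_v+b_v)!\lesssim\sum_{H}\deg(H/Z),$$
where $H$ runs over the charts of $Z$.

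We sum Lemma 4.3 over all charts of all sectors with $w(Z)=w$. By (4.1), there are $\lesssim1$ choices for each of the following:

- the integers $\nu,j,r_v,n_v,a_v,b_v$, the genera $h_v$ of moving vertices, and which marked points are flags;
- the cyclic covers of given quotient curves, with points over the flags, since there are at most $n_v^{2h_v+2a_v+b_v}$ at $v$;
- the identifications of the orbits of branches, once the flags are paired.

The flags can be paired in $\lesssim w^{\sum a_v/2}$ ways. It remains to estimate
$$\Big(\frac1{\nu!}\prod_{\text{moving}}\frac{w^{a_v/2}I_{h_v,a_v+b_v}}{(a_v+b_v)!}\Big)\cdot\Big(\frac1{j!}\sum_{(h_v)}\prod_{\text{fixed}}\frac{w^{a_v/2}I_{h_v,a_v}}{a_v!}\Big),$$
where the sum is subject to $\sum_{\text{fixed}}\chi_v=w'$. We use $1/a!\le \exp(w)\,w^{-a}$ throughout.

**Moving vertices.** By (2.1) and (4.1), the first factor is $\lesssim\prod w^{2h_v+a_v/2-1}$. We claim that
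$$2h_v+a_v/2-1\le3w_v/4.$$
Put $y:=2h_v-2+a_v$. The left side is $y+1-a_v/2$, and $w_v\ge2y$ because $q_v\ge2$. This settles $y\ge2$, and also $y=1$, where $a_v$ is odd. For $y\le0$ the left side is nonpositive unless $(h_v,a_v)=(1,0)$. In that case $C$ is smooth and $w_v=2g-2$. So the first factor is $\lesssim w^{3w/4}$.

**Fixed vertices.** We may assume $j\ge1$. Write $\chi_v-1=k_v+l_v$ with $k_v:=\max(a_v-3,0)$ and $l_v\ge0$. Let $k_*$ and $l_*$ be the respective sums, so $k_*+l_*=w'-j$. We have
$$\prod\binom{k_v+l_v}{l_v}\le\binom{w'-j}{l_*},\qquad\sum_{\sum l_v=l_*}\prod l_v!\le3^j\,l_*!.$$
Hence
$$\frac1{j!}\sum\prod\frac{(\chi_v-1)!}{a_v!}\le\frac{3^j(w'-j)!}{j!\,k_*!}\le\frac{3^j(w'-1)!}{j!\,(j-1)!\,k_*!}\lesssim(w'-1)!\,w^{-2j-k_*}.$$
Since $2j+k_*\ge\sum_{\text{fixed}}a_v/2$, the second factor is $\lesssim\beta^{w'}(w'-1)!$ by (2.1). ∎

*Proof of Theorem 4.1.* By Lemma 4.4 and (2.1), for some $c_2$ depending only on $\tau$,
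$$\frac1{I_{g,0}}\sum_Z\operatorname{loss}(Z)\le\sqrt g\sum_{w=1}^{2g-2}\Big(\frac{c_2w^{3/4}}g\Big)^w.$$
The terms with $w\le2$ contribute $O(g^{-1/2})$, and the rest contribute $O(g^{-1/4})$. There are finitely many sectors, and $h^0(N\kappa)\sim I_{g,0}N^{3g-3}$. So for large $g$ and suitable $N$, a nonzero section satisfies all the conditions. ∎

## 5. Proof of Main Theorem

Here we use Theorem 6.1, which is proved in the next section. We apply it with a small constant $\eta>0$ in place of $\varepsilon$. Let $K:=k(M_g)$, $F:=k(Y)$ and $L:=F(t)\supset K$, and let $C/K$ be the generic curve. Since $K\not\subset F$, the curve $C_L$ has positive height over $\mathbb P^1_F$.

*Proof of (1).* The sheaf $\mathcal D$ of $k$-derivations of $\mathbb P^1_F$ is $\mathcal O(2)\oplus\mathcal O^{3g-4}$. Its Kodaira–Spencer map has generic rank $\rho:=\operatorname{rank}d\varphi$. Let $\Sigma$ be the reduced divisor of places of bad reduction, and let $\mathcal D_0\subset\mathcal D$ consist of the derivations preserving its ideal. By Theorem 6.1(1),
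$$\deg\mathcal D-\deg\mathcal D_0\le\deg\Sigma\le\eta\operatorname{ht}(C_L).$$

A local section of $\mathcal D_0$ extends to a logarithmic derivation of the ring $R[\pi^{1/n}]$ from Lemma 2.1(2). Its Kodaira–Spencer class therefore lies in the pullback of $T_{\overline{\mathcal M}_g}(-\log\delta)$. This pullback is the bundle $\mathcal T$ of Lemma 3.2.

Pass to a finite cover $B\to\mathbb P^1_{\overline F}$ with semistable reduction, and divide all degrees by the degree of this cover. The image $\mathcal S\subset\mathcal T$ of $\mathcal D_0$ has rank $\rho$. It is contained in the image of $\mathcal D$, which is globally generated. Hence $\deg\mathcal S\ge-\eta\operatorname{ht}(C_L)$. Lemma 3.2 gives $\rho\le\sqrt{32\eta}\,(g-1)$.

Finally, $\dim_L\Omega_{L/K}=3g-3-\rho$. The inseparable degree is thus at least $[L:KL^p]=p^{3g-3-\rho}$. ∎

*Proof of (2).* If $\partial_t$ vanishes on $K$, replace $L$ by $F(t^p)$. This preserves the separable degree and lowers the degree. So we may assume that the Kodaira–Spencer class $\xi\in H^1(C_L,T)$ of $\partial_t$ is nonzero.

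Let $f:S\to\mathbb P^1_{\overline F}$ be the fibration defined by $C$. Theorem 6.1(2) gives $e_f\le\eta K_f^2$. For small $\eta$, Proposition 3.1 applies with $E=\Omega_S$, $m=2$ and $z=e_f$. Thus $\xi$ is supported on a divisor of degree at most $2\sqrt\eta\,(g-1)<g-1$.

If $\deg D<2g-2$, then $H^0(T_C(D))=0$, so the map $H^0(T_C(D)|_D)\to H^1(T_C)$ is injective. It follows that a class supported on two divisors of degree less than $g-1$ is supported on their minimum. Hence over $\overline K$ there is a unique minimal such divisor $D$ for $\xi$. It is nonzero and invariant under $\operatorname{Aut}(\overline K/L)$.

A point of $D$ therefore has at most $[L:K]_s\deg D$ conjugates over $K$. By Theorem 2.5, the degree of the corresponding closed point is divisible by $2g-2$. Its separable degree is divisible by $2g-2$ as well, because $p\nmid2g-2$. So
$$2g-2\le[L:K]_s\cdot2\sqrt\eta\,(g-1),$$
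that is, $[L:K]_s\ge\eta^{-1/2}$. ∎

## 6. Degenerations of a general curve

We now prove the estimate used above. It also holds in characteristic $0$.

**Theorem 6.1.** *For every $\varepsilon>0$ and all $g\ge g_0(\varepsilon)$, there is a dense open $U\subset M_g$ with the following property. Let $B$ be a smooth projective geometrically connected curve over a field $F\supset k$. Let $C/F(B)$ be a curve whose moduli point lies in $U$. Then:*

1. *the places of bad reduction have total degree at most $\varepsilon\operatorname{ht}(C)$;*
2. *if $F$ is algebraically closed, the associated fibration satisfies $e_f\le\varepsilon\operatorname{ht}(C)\le\varepsilon K_f^2$. In particular, $12\chi_f\le(1+\varepsilon)K_f^2$.*

*Proof.* Choose an integer $\tau\ge25/\varepsilon$. Let $U$ be the locus of automorphism-free curves at which neither $\Phi$ from Theorem 4.1 nor a section from Theorem 2.3 vanishes.

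At a place $x$, take $R':=R[\pi^{1/n}]$ as in Lemma 2.1(2), and normalize the valuation by $v_x(\pi)=1$. Let $\sigma$ be the generator of $\mu_n$ for which $\pi^{1/n}$ has weight $1/n$. If $n>1$, the closed fibre with $\sigma$ lies in a sector $Z$, and we put $w_x:=w(Z)$. Otherwise put $w_x:=0$. Let $\delta_x$ be the valuation of a local equation of $\delta$.

By equivariance, a coordinate of weight $\theta$ pulls back to an element of valuation at least $\theta$. Hence $v_x(\Phi)\ge\tau w_xN$. Summing over $x$, and using also the section from Theorem 2.3, we obtain
$$\sum_x w_x\deg x\le\operatorname{ht}(C)/\tau,\qquad\sum_x\delta_x\deg x\le\operatorname{ht}(C)/\tau.\tag{6.1}$$

(1) At a place of bad reduction, $w_x\ge1$ or $\delta_x\ge1$. The claim follows from (6.1).

(2) Let $\mathcal C$ be the stable model over $R'$. Both $\mathcal C$ and its tame quotient $\mathcal C/\mu_n$ have rational singularities. So near $x$, the sections of $K_S$ are the invariant sections of $K_{\mathcal C}$.

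Choose an eigenbasis $\alpha_1,\dots,\alpha_g$ of the Hodge bundle over $R'$. A basis of the invariant forms is
$$\pi^{b_i/n}\alpha_i\wedge d\pi/\pi,\qquad1\le b_i\le n,$$
where $b_i=n$ if $\alpha_i$ is invariant. Thus $x$ contributes $\sum(1-b_i/n)$ to the difference between $\deg f_*\omega_f$ and the stable degree $\lambda(C)$ of $\lambda$.

For the generic pair in the sector, every section of $\omega$ that vanishes on the moving components is invariant. The invariant forms therefore have codimension at most $\sum_{\text{moving}}r_v(\chi_v+1)\le2w_x$. This codimension is constant on the sector. Since $\chi_f\le\deg f_*\omega_f$, we get $\chi_f\le\lambda(C)+2\sum w_x$. Lemma 2.1(3) and (6.1) now give
$$e_f\le12\lambda(C)-\operatorname{ht}(C)+24\sum w_x=\sum\delta_x+24\sum w_x\le25\operatorname{ht}(C)/\tau.\qquad∎$$

## 7. An application: linear systems on non-ruled surfaces

Over $\mathbb C$, a general curve of large genus does not move in a pencil on a non-ruled surface (cf. [HM]). In characteristic $p$ we obtain the corresponding statement for nets.

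**Proposition 7.1.** *Let $0<\varepsilon<1/2$, $g\ge g_0(\varepsilon)$ and $p>2g+1$. Let $C$ be the generic curve of genus $g$, taken over an algebraically closed extension of $k(M_g)$. Suppose that $C$ lies on a smooth projective non-ruled surface $X$. Then $\dim|C|\le1$, and $\dim|C|=1$ implies $C^2\le\varepsilon g$.*

*Proof.* A pencil containing $C$ gives a fibration $f:S\to\mathbb P^1$ with $C$ as a fibre and with $S$ birational to $X$. Apply Theorem 6.1 with $\eta:=\varepsilon/2$. The Jacobian of $C$ surjects onto $\operatorname{Alb}S$, and it is simple and ordinary (cf. [Mo], [Ko]).

Suppose $\operatorname{Alb}S\ne0$. Then the Jacobian of the generic fibre is isogenous to a constant ordinary abelian variety, and so is geometrically constant. By Torelli's theorem the height is zero. By (6.1), $f$ is then smooth. Since $C$ has no automorphisms, $S\cong C\times\mathbb P^1$, a contradiction.

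Hence $b_1(S)=0$ and $e_f=c_2(S)+4(g-1)\ge4g$. We may assume $n:=C^2>0$. The Hodge index theorem on the minimal model of $X$ gives $K_S^2\le(2g-2)^2/n$. Therefore
$$4g\le e_f\le\eta K_f^2\le\eta\,(4g^2/n+8g),$$
so $n\le\eta g/(1-2\eta)\le\varepsilon g$.

If $\dim|C|\ge2$, then $\mathcal O_C(C)$ has degree less than $g/2$ and two independent sections. This is impossible, since the generic curve has gonality at least $g/2+1$. ∎
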